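\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{fact}[defi]{Fact}
\newtheorem*{main}{Main Theorem}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\dR}{\mathsf{dR}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CoEnd}{\operatorname{CoEnd}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\as}{\operatorname{as}}

\title{From polytopes to operads in homotopy coalgebras}
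\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A universal formula for the tensor product of $A_\infty$-algebras amounts to a diagonal on the operad $C_*(K)$ of cellular chains of the associahedra. Such a diagonal was found by Saneblidze and Umble \cite{SU}, and it is given by the {\em magic formula} of \cite{MS, MTTV}. No diagonal on this operad is coassociative \cite{MS}. One would like to say instead that every $C_*(K_n)$ is an $A_\infty$-coalgebra and that the operadic compositions preserve this structure. But the source of a composition is a tensor product, so this statement presupposes the monoidal structure that one is trying to build.

Arkhipov and Poliakova \cite{AP} proposed a way out. One should add data to $A_\infty$-coalgebras until they form a monoidal category in the ordinary sense, put these data on the chains of polytopes, and so obtain operads in the new category. Their candidate for the data, defined over $\FF_2$, is an involution of a free algebra, called an {\em integrated $A_\infty$-coalgebra}. They obtain it for some polytopes by counting chains of faces. The associahedra, which motivated the program, are not covered by this count, and the monoidal structure is not constructed there.

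In this paper we determine exactly when the program can be carried out, allowing any choice of additional data. Let $k$ be a commutative ring. An {\em enhancement} over $k$ is a symmetric monoidal category $\C$, a strong symmetric monoidal functor from $\C$ to complexes of $k$-modules, and a factorization of this functor through the category of $A_\infty$-coalgebras and $\infty$-morphisms. No monoidal structure on the latter category is assumed. An enhancement {\em carries the associahedra} if there is an operad in $\C$ with underlying DG-operad $C_*(K)$, whose coproducts $\Delta_2$ induce the usual coproduct on each $H_0(K_n)=k$.

\begin{main}
An enhancement over $k$ that carries the associahedra exists if and only if $k$ is a $\QQ$-algebra.
\end{main}

Over $\QQ$ the construction is explicit, and it is not limited to associahedra.

\begin{itemize}
\item The additional data are closed differential forms on the spaces of metric trees, whose integrals are the $A_\infty$-operations. We call the resulting objects {\em de Rham $A_\infty$-coalgebras}. Multiplication of forms makes their category symmetric monoidal, and every $A_\infty$-coalgebra comes from one of them.

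\item The chains of every finite regular cell complex carry a canonical structure of this kind. It depends only on the face poset and is strictly compatible with subcomplexes and products. The same holds for a second structure, defined for simple directed polytopes and for polytopes directed by a linear functional (Theorem \ref{functor}).

\item In the directed case the operations are {\em weighted magic formulas}
$$\Delta_n(G)=\sum_{\substack{F_1\le\dots\le F_n \text{ in } G\\ \sum\dim F_i=\dim G+n-2}} w(F_1,\dots,F_n;G)\; F_1\otimes\dots\otimes F_n,$$
with rational weights given by a closed formula. The associahedra become an operad in which $\Delta_2$ is the Saneblidze--Umble diagonal, and the multiplihedra become a bimodule over it (Theorem \ref{assoc}).

\item Over a field of characteristic zero, the minimal model of any reduced Hopf operad is an operad in de Rham $A_\infty$-coalgebras (Theorem \ref{hopf}).
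\end{itemize}

The weight $\pm 1/N$ occurs in $K_{3N+1}$, and the other half of the Main Theorem says that such denominators are unavoidable. The reason is the Frobenius map. In characteristic $p$, a coproduct on $V^{\otimes p}$ that is equivariantly coassociative up to homotopy has a $p$-th root on $V$ that is {\em strictly} coassociative, while the pentagon has no strictly coassociative diagonal. In particular the program fails over $\ZZ$ and over $\FF_2$. The same argument shows that integrated $A_\infty$-coalgebras have no symmetric monoidal structure of the expected kind. It also answers the closing question of \cite{AP} negatively for selection rules that depend only on the directed polytope (Corollary \ref{AP}).

Several ingredients come from earlier work. Closed forms on metric trees, and the propagator that produces them, belong to Losev's topological quantum mechanics \cite{Los, CLMY}. Their integrals are the tree formulas of Kontsevich and Soibelman \cite{KS}, and Mnev used the factorization of such integrands on products to compute with cubes \cite{Mn}. The algebra from which we transfer is Forman's algebra of combinatorial differential forms \cite{For}. Local homotopy structures on cell complexes go back to Sullivan \cite{Sul}, and local Laplacians were used to write them down on simplicial complexes in \cite{DMS}. The $p$-th root is the classical identification of a vector space with the Tate cohomology of its $p$-th tensor power, as used for example in \cite{Kal}. The closest negative results are those of Markl--Shnider \cite{MS} and Laplante-Anfossi--Mazuir \cite{LAM}. They concern universal formulas in the components of $A_\infty$-algebras and morphisms, and so do not exclude additional data.

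The paper is organized as follows. Section 1 treats de Rham $A_\infty$-coalgebras and homotopy transfer. Section 2 contains the construction for polytopes. In Section 3 we apply it to short polytopes and associahedra, and in Section 4 we treat Hopf operads. Section 5 proves the negative half of the Main Theorem and is independent of the constructions before it.

\section{Metric trees, differential forms and homotopy transfer}

\subsection{Generalities}
Complexes are homologically graded, and the Koszul sign rule is in force. Monoidal functors are strong. Operads are non-symmetric unless stated otherwise. In this section $k$ is a commutative $\QQ$-algebra.

Let $R_+\subset\QQ[[t]]$ consist of the series with rational coefficients that are finite real linear combinations of the functions $t^je^{-\lambda t}$, with $j\geq 0$ and $\lambda>0$. It is closed under products and under $d/dt$. The operator $d/dt$ is injective on $R_+$. It is also locally finite, since a real linear dependence between rational series implies a rational one. Hence it is bijective, and $\int_0^\infty f\,dt$ is rational for $f\in R_+$. Put
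$$\Omega=(\QQ\oplus R_+)\oplus R_+\,dt,\qquad |dt|=-1 .$$
This is a commutative DG-algebra of forms on $[0,\infty]$. Evaluations at $0$ and at $\infty$ are DG-algebra maps $\Omega\to\QQ$.

A {\em tree} is a planar rooted tree with at least two leaves, in which each vertex has at least two inputs. For a tree $T$ let $\Omega_T$ be the tensor product of copies of $\Omega$, one with coordinate $t_e$ for each inner edge $e$. For a complex $V$ we denote by $\CoEnd_V$ the DG-operad with components $\Hom(V,V^{\otimes n})$.

\begin{defi}\label{dr}
A {\em de Rham $A_\infty$-coalgebra} is a complex $V$ together with a cycle of total degree zero
$$\omega_T\in\Omega_T\otimes_\QQ\CoEnd_V(n)$$
for each tree $T$ with $n$ leaves, such that for every inner edge $e$:
\begin{enumerate}
\item $\omega_T|_{t_e=0}=\omega_{T/e}$, where $T/e$ is obtained by contracting $e$;
\item $\omega_T|_{t_e=\infty}=\omega_{T'}\circ_i\omega_{T''}$, where cutting $e$ presents $T$ as $T'\circ_iT''$.
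\end{enumerate}
A morphism is a chain map $f$ with $f^{\otimes n}\omega_T=\omega_Tf$ for all $T$. We denote this category by $\dR$.
\end{defi}

De Rham $A_\infty$-algebras are defined in the same way using $\Hom(V^{\otimes n},V)$. For finitely generated free complexes, duality exchanges the two notions.

\begin{theo}\label{monoidal}
The category $\dR$ is symmetric monoidal, and so is its forgetful functor to complexes.
\end{theo}

\begin{proof}
Put $\omega_T^{V\otimes V'}=\omega_T^V\cdot\omega_T^{V'}$, using the product of $\Omega_T$ and the operad map $\CoEnd_V\otimes\CoEnd_{V'}\to\CoEnd_{V\otimes V'}$. This is a cycle of degree zero. Conditions (1) and (2) persist because $\Omega_T$ is commutative and the evaluations are multiplicative. The unit is $k$ with all $\omega_T=1$. Since $\Omega_T$ is associative, unital and commutative, the associativity, unit and symmetry isomorphisms of complexes are morphisms in $\dR$.
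\end{proof}

\subsection{Integration}
Let $W_n$ be the space of metric trees with $n$ leaves. It is glued from cubes, one for each tree $T$, with coordinates $t_e\in[0,\infty]$, by identifying the facet $t_e=0$ with the cube of $T/e$. Grafting along an edge of infinite length makes $W$ an operad \cite{BV}. The space $W_n$ is a subdivision of the associahedron $K_n$, of dimension $n-2$. An $A_\infty$-coalgebra structure on $V$ is an operad map $C_*(K)\to\CoEnd_V$.

\begin{fact}[{\cite[Section 4]{MS}}]\label{pq}
Subdivision is a map of DG-operads $q\colon C_*(K)\to C_*(W)$. It sends the top cell of $K_n$ to the sum of the coherently oriented cubes of binary trees. There is also a map of DG-operads $r\colon C_*(W)\to C_*(K)$ that is the identity in arity $2$.
\end{fact}

Note that $rq=\operatorname{Id}$. Indeed, by induction on $n$, the difference of the two maps on the top cell of $K_n$ is a cycle of top degree, and so vanishes for $n\geq 3$.

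\begin{theo}\label{integration}
The formula
$$\Delta_n=\sum_{T\text{ binary with $n$ leaves}}\ \int_{[0,\infty]^{n-2}}\omega_T,$$
with the orientations of Fact \ref{pq}, defines a functor from $\dR$ to $A_\infty$-coalgebras and strict morphisms. It is surjective on objects.
\end{theo}

\begin{proof}
Let $\mathbb I$ be the three-dimensional complex of cellular cochains of $[0,\infty]$. If $\Omega$ is replaced by $\mathbb I$ in Definition \ref{dr}, condition (1) describes chain maps $C_*(W_n)\to\CoEnd_V(n)$, and condition (2) says that they form an operad map. Integration over cells is a chain map $\Omega\to\mathbb I$ that commutes with both evaluations. Applying it to each edge and composing with $q$ gives the functor.

This chain map has a section that commutes with the evaluations: send the indicator functions of $0$ and $\infty$ to $e^{-t}$ and $1-e^{-t}$. Given an $A_\infty$-structure, compose it with $r$ and apply the section to each edge. The resulting forms integrate to the original structure because $rq=\operatorname{Id}$.
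\end{proof}

Thus $\dR$ is an enhancement. There is no conflict with \cite{MS}, since the integral of a product of forms is not determined by the integrals of the factors.

\subsection{Transfer}

\begin{defi}
A {\em Hodge algebra} is an associative DG-algebra $A$ with a linear operator $\kappa$ of degree $1$ such that $\kappa^2=0$ and
$$\chi(H)\kappa=0,\qquad H:=d\kappa+\kappa d,$$
for some nonzero $\chi\in\QQ[x]$ all of whose roots are real and positive. Morphisms are DG-algebra maps that commute with $\kappa$. Hodge coalgebras are defined likewise.
\end{defi}

No relation between $\kappa$ and the product is imposed. The operator $H$ commutes with $d$ and $\kappa$, so $\chi(H)H=0$. Therefore
$$A=A_0\oplus A_+,\qquad A_0=\ker H,\qquad A_+=\operatorname{im}H=\ker\chi(H),$$
and $\kappa$ vanishes on $A_0$. Let $\iota\colon A_0\to A$ and $\pi\colon A\to A_0$ be the inclusion and the projection. Then $\iota\pi=\chi(H)/\chi(0)$.

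The tensor product of Hodge algebras $A$ and $B$ is a Hodge algebra with the operator $\kappa\otimes1+1\otimes\kappa$. Indeed, this operator vanishes on $A_0\otimes B_0$, and on each of the three other summands $H\otimes1+1\otimes H$ is annihilated by a rational polynomial with positive roots. In particular $(A\otimes B)_0=A_0\otimes B_0$.

\begin{theo}\label{transfer}
The assignment $A\mapsto A_0$ is a symmetric monoidal functor from Hodge algebras to de Rham $A_\infty$-algebras. The same holds for coalgebras.
\end{theo}

\begin{proof}
Modulo $\chi(x)$, the series $e^{-tx}$ is a polynomial in $x$ with coefficients in $R_+$. So the {\em propagator}
$$U(t)=e^{-tH}-dt\;e^{-tH}\kappa$$
is an element of degree zero in $\Omega\otimes\End(A)$. It is a cycle, because the differentials of its two terms are $\mp dt\,He^{-tH}$. Its values at the endpoints are $U(0)=\operatorname{Id}$ and $U(\infty)=\iota\pi$.

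Define $\omega_T$ as the composite along $T$ with $\iota$ on the leaves, the iterated product of $A$ at the vertices, $U(t_e)$ on each inner edge $e$, and $\pi$ at the root. All these are cycles of degree zero, and so is $\omega_T$. Condition (1) follows from $U(0)=\operatorname{Id}$ and associativity. Condition (2) follows from $U(\infty)=\iota\pi$.

A morphism of Hodge algebras commutes with every ingredient of $\omega_T$. For $A\otimes B$, every ingredient is the product of the corresponding ones for $A$ and $B$. In the case of the propagator this is the identity $U^{A\otimes B}=U^A\cdot U^B$, which holds because $dt^2=0$. For coalgebras, reverse the arrows.
\end{proof}

Let $h$ be $\kappa H^{-1}$ on $A_+$ and zero on $A_0$, so that $\int_0^\infty U=-h$. Integrating the forms $\omega_T$ gives the usual transferred operations
\begin{equation}\label{trees}
m_n=\sum_{T\text{ binary}}\pm\,\pi\circ\mu_T(h)\circ\iota^{\otimes n},
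\end{equation}
where $\mu_T(h)$ has the product at the vertices and $h$ on the inner edges.

\section{Main construction}

In this section we work over $\QQ$. The results extend to any $\QQ$-algebra by extension of scalars.

\subsection{Directions}
As in \cite{AP}, a polytope is {\em directed} if its edges are oriented without directed cycles, so that every face $F$ has a unique source $\min F$ and a unique sink $\max F$. Directed paths order the vertices. If $F'\subset F$, then $\min F\le\min F'$ and $\max F'\le\max F$.

Let $\partial_0$ be the part of the cellular differential $\partial$ that keeps only the facets $F'$ of $F$ with $\max F'=\max F$. For a face $G$ we have a decomposition of complexes
$$(C_*(G),\partial_0)=\bigoplus_{v\in G}C_*(G)_v,$$
where $C_*(G)_v$ is spanned by the faces of $G$ with sink $v$. For $v=\min G$ the only such face is $v$ itself.

\begin{defi}
A directed polytope is {\em tame} if $C_*(G;\ZZ)_v$ is acyclic for every face $G$ and every vertex $v\neq\min G$ of $G$.
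\end{defi}

\begin{lem}\label{tame}
Simple directed polytopes are tame. So are polytopes directed by a linear functional that is nonconstant on each edge. Faces and products of tame polytopes are tame.
\end{lem}

\begin{proof}
Let $v\neq\min G$. Up to a shift, $C_*(G)_v$ is the augmented chain complex of a nonempty subcomplex $S$ of the vertex figure of $G$ at $v$. It consists of the faces all of whose vertices correspond to incoming edges. If $G$ is simple, then $S$ is a simplex.

If the directions come from a functional $\ell$, then $S$ consists of the faces of the vertex figure on which $\ell<\ell(v)$. The convex set cut out of the vertex figure by $\ell\le\ell(v)$ collapses onto $S$. Indeed, each face crossing the level $\ell(v)$ contributes two cells to this set, namely its lower part and its intersection with the level, and these pairs can be removed in order of decreasing dimension. Hence $S$ is contractible.

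The claim on faces is immediate. For products, use $C_*(G\times G')_{(v,v')}=C_*(G)_v\otimes C_*(G')_{v'}$.
\end{proof}

We treat two categories at once, both symmetric monoidal under the cartesian product. The category $\Poly$ consists of tame directed polytopes, with direction-preserving combinatorial isomorphisms onto faces. The category $\Cell$ consists of finite regular CW-complexes, with combinatorial isomorphisms onto subcomplexes. In $\Cell$, ``face'' means closed cell, and we put $\partial_0=\partial$.

\subsection{Algebra of a polytope}
Let $X$ be an object of either category.

\begin{defi}
The DG-algebra $\E(X)\subset\End(C_*(X))$ consists of the operators $a$ such that $a(G)\in C_*(G)$ for every face $G$. Its product is composition, and its differential is $Da=\partial a-(-1)^{|a|}a\partial$.
\end{defi}

This is the algebra of \cite{For}. Without the differential it is the incidence algebra of the face poset, which is also the unary part of the colored operad in \cite{AP}.

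Declare the oriented faces to be orthonormal. For a face $G$, let $\delta_G\colon C_*(G)\to C_{*+1}(G)$ be the transpose of $\partial_0$ {\em on $C_*(G)$}. It does not depend on the choice of orientations. Define an operator on $\E(X)$ by
\begin{equation}\label{kappa}
(\kappa a)(G)=\delta_G\big(a(G)\big).
\end{equation}
Finally, let $\varepsilon\colon C_*(X)\to\QQ$ be the augmentation, and let $C^*(X)$ be the dual complex of $C_*(X)$.

\begin{theo}\label{hodge}
The pair $(\E(X),\kappa)$ is a Hodge algebra. The map $a\mapsto\varepsilon a$ vanishes on $\E(X)_+$ and restricts to an isomorphism of complexes $\E(X)_0\simeq C^*(X)$.
\end{theo}

\begin{proof}
We have $\kappa^2=0$ because $\partial_0^2=0$. Write $\partial G=\sum[G:G']\,G'$. Expanding $H=D\kappa+\kappa D$ gives
$$(Ha)(G)=(\partial\delta_G+\delta_G\partial)\big(a(G)\big)+(-1)^{|a|}\sum_{G'}[G:G']\,(\delta_{G'}-\delta_G)\big(a(G')\big).$$
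So under the identification $\E(X)=\bigoplus_GC_*(G)$, the operator $H$ is block triangular with diagonal blocks $L_G=\partial\delta_G+\delta_G\partial$.

In $\Cell$, the block $L_G$ is the combinatorial Laplacian of a ball. It is positive semidefinite with one-dimensional kernel. In $\Poly$, the operator $\delta_G$ preserves sinks while $\partial-\partial_0$ strictly lowers them. Thus $L_G$ is itself block triangular, and its diagonal blocks are the Laplacians of the complexes $C_*(G)_v$. By tameness these are positive definite, except for the one-dimensional zero block at $v=\min G$.

In both cases the eigenvalues of $H$ are real and nonnegative, and the multiplicity of zero is the number of faces of $X$. Write $\E(X)=\E'\oplus\E''$ with $H$ nilpotent on $\E'$ and invertible on $\E''$. Both summands are preserved by $D$ and $\kappa$, and $\dim\E'=\dim C^*(X)$.

The map $a\mapsto\varepsilon a$ is a chain map. It is surjective: the operator that sends $G$ to one of its vertices and kills the other faces goes to the dual basis vector $G^*$. It kills the image of $\kappa$, because $\delta_G$ takes values in positive degrees. Hence it kills the image of $H$, which contains $\E''$. By dimension count it is bijective on $\E'$. Since it kills $\kappa\E'\subset\E'$, we get $\kappa\E'=0$. So $\E'=\ker H$, and we may take for $\chi$ the characteristic polynomial of $H$ on $\E''$.
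\end{proof}

From now on we identify $\E(X)_0$ with $C^*(X)$, so that $\pi(a)=\varepsilon a$.

\begin{eg}
Let $X$ be an interval $s$ directed from $x$ to $y$. Write $e_{F,G}$ for the operator that sends $G$ to $F$ and kills the other faces. Then $\kappa e_{y,s}=e_{s,s}$, and $\kappa$ kills the four other basis elements. The kernel of $H$ is spanned by $1$, $e_{x,x}$ and $e_{x,s}$. It is a subalgebra, so all the forms $\omega_T$ are constant. We recover the Alexander--Whitney product.
\end{eg}

\subsection{Functoriality}

\begin{theo}\label{functor}
Cellular chains lift to symmetric monoidal functors $\Cell\to\dR$ and $\Poly\to\dR$. Consequently, the chains of an operad or operadic bimodule in $\Cell$ or $\Poly$ form an operad or bimodule in $\dR$.
\end{theo}

\begin{proof}
For a subcomplex $Y\subset X$, restriction $\E(X)\to\E(Y)$ is a map of DG-algebras. It commutes with $\kappa$ because $\delta_G$ depends only on $G$. Combinatorial isomorphisms act on chains by signed permutations that commute with $\partial$ and $\partial_0$, so they preserve $\kappa$ too.

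The tensor product of operators is an isomorphism of DG-algebras $\E(X)\otimes\E(X')\to\E(X\times X')$, compatible with associativity and symmetry. On $C_*(G\times G')$ we have $\partial_0=\partial_0\otimes1+1\otimes\partial_0$. Transposing gives $\delta_{G\times G'}=\delta_G\otimes1+1\otimes\delta_{G'}$, and so by \eqref{kappa}
$$\kappa(a\otimes b)=\kappa a\otimes b+(-1)^{|a|}a\otimes\kappa b .$$
Thus $\E$ is a contravariant symmetric monoidal functor to Hodge algebras. The map $a\mapsto\varepsilon a$ is natural and monoidal. It remains to apply Theorem \ref{transfer} and dualize.
\end{proof}

The operations $\Delta_n$ are the transposes of \eqref{trees}, so they are computed from the incidence numbers by finite linear algebra.

\begin{rem}
For a simple directed polytope of dimension $d$, the Laplacian of $C_*(G)_v$ is multiplication by the number of edges of $G$ entering $v$. So $H$ is an integer matrix with eigenvalues in $\{0,\dots,d\}$, and all $\Delta_n$ are defined over $\ZZ[1/d!]$.
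\end{rem}

\subsection{Weighted magic formulas}
A {\em face chain} in $G$ is a sequence $F_1,\dots,F_n$ of faces of $G$ with $\max F_i\le\min F_{i+1}$, where vertices are compared by directed paths inside $G$. We then write $F_1\le\dots\le F_n$. Following \cite{AP}, its {\em excess} is $(\dim G-1)-\sum(\dim F_i-1)$. An operation is {\em supported on face chains} if its value on each face $G$ involves only tensors $F_1\otimes\dots\otimes F_n$ that are face chains in $G$.

\begin{theo}\label{support}
For $P$ in $\Poly$, all the forms $\omega_T$ are supported on face chains. In particular, $\Delta_n(G)$ is a rational combination of face chains of excess $1$.
\end{theo}

\begin{proof}
By functoriality we may assume $G=P$. For a face $F$ and a vertex $v$ put
\begin{align*}
I_F&=\{a\in\E(P): a(F')=0\text{ unless }F\subset F'\},\\
J_v&=\{a\in\E(P): \text{the image of $a$ lies in the span of the $F'$ with }\max F'\le v\}.
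\end{align*}
Then $I_F$ is a two-sided ideal and $J_v$ is a right ideal. Both are stable under $D$ and $\kappa$, hence under $\iota\pi$ and the propagator. If $I_FJ_v\neq0$, then some face $F'\supset F$ has $\max F'\le v$, and so $\max F\le v$.

The operator that sends $F$ to $\min F$ and kills the other faces lies in $I_F\cap J_{\min F}$, and $\pi$ maps it to $F^*$. Hence $\iota(F^*)\in I_F\cap J_{\min F}$.

Now evaluate the composite along $T$ on $F_1^*,\dots,F_n^*$. Consider the vertex of $T$ where the paths from the leaves $i$ and $i+1$ meet. The branch containing leaf $i$ delivers a form with values in $I_{F_i}$. The next branch has $i+1$ as its leftmost leaf, so it delivers a form with values in $J_{\min F_{i+1}}$. Their product vanishes unless $\max F_i\le\min F_{i+1}$. The claim on excess holds because $\Delta_n$ has degree $n-2$.
\end{proof}

\section{First examples: short polytopes and associahedra}

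To identify the operations with known ones, we use a uniqueness statement.

\begin{lem}\label{unique}
Let $P$ be tame, and suppose that in every face of $P$ the face chains of lengths $2,\dots,N$ have positive excess. Then over any commutative ring there is exactly one sequence $\Delta_2,\dots,\Delta_N$ on $C_*(P)$ that is supported on face chains, satisfies the $A_\infty$-relations of arity at most $N$, and has $\Delta_2(v)=v\otimes v$ on vertices.
\end{lem}

\begin{proof}
The face chains of length $n$ span a subcomplex $M_n(G)\subset C_*(G)^{\otimes n}$. We claim that it has the homology of a point. This is clear for $n=1$. For $n>1$, the chains with $F_1=\min G$ span a copy of $M_{n-1}(G)$. Filter the quotient by $(F_2,\dots,F_n)$ and then by $v=\max F_1$. The graded pieces are shifts of $C_*(G)_v$ with $v\ne\min G$, so they are acyclic. This proves the claim.

We argue by induction on $n$ and then on $\dim G$. The value of $\Delta_2$ on vertices is prescribed, so let $m=\dim G+n-2>0$. The $A_\infty$-relation has the form $\partial\Delta_n(G)=z$, where $z$ is built from values already defined and is a cycle by the relations already established. It lies in $M_n(G)$, because substituting a face chain in $F_i$ for $F_i$ produces a face chain. If $m=1$, then $z$ is either zero or of the form $y\otimes y-x\otimes x$ for vertices $x,y$. So in all cases $z$ is a boundary in $M_n(G)$. By hypothesis $M_n(G)$ vanishes above degree $m$. It therefore has no nonzero cycles of degree $m$, and the solution is unique.
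\end{proof}

A directed polytope is {\em short} \cite{AP} if the hypothesis on excesses holds for all $N$.

\begin{cor}
For a short tame polytope, all the weights are integers. For simplices and cubes we obtain the Alexander--Whitney and Serre diagonals, with no higher operations. For polygons we obtain an integral lift of the $A_\infty$-structure defined modulo $2$ in \cite{AP}.
\end{cor}

\begin{proof}
Apply Lemma \ref{unique} over $\ZZ$, $\QQ$ and $\FF_2$, together with Theorem \ref{support}. All the structures listed are supported on face chains.
\end{proof}

We now turn to associahedra with the Tamari directions. The next theorem proves the positive half of the Main Theorem.

\begin{theo}\label{assoc}
Over any $\QQ$-algebra, $C_*(K)$ is an operad in $\dR$ whose forms are supported on face chains and whose coproduct $\Delta_2$ is the Saneblidze--Umble diagonal. The chains of the multiplihedra form a bimodule over this operad in $\dR$.
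\end{theo}

\begin{proof}
Associahedra are simple. Grafting of trees identifies $K_m\times K_n$ with a face of $K_{m+n-1}$ and preserves Tamari directions. So $K$ is an operad in $\Poly$. The multiplihedra are directed by a linear functional, compatibly with grafting \cite{LAM}, so they form a bimodule in $\Poly$. Now apply Theorems \ref{functor} and \ref{support}.

It remains to identify $\Delta_2$. The indegree of a binary tree in the Tamari graph is the number of its inner edges that go to a right child. A rotation $((AB)C)\to(A(BC))$ creates one such edge and destroys at most one. So the indegree does not decrease along directed paths in an associahedron, or in a product $G$ of associahedra. For $F_1\le F_2$ in $G$ this gives
$$\dim F_1+\dim F_2\le\operatorname{indeg}(\max F_1)+\operatorname{outdeg}(\min F_2)\le\dim G,$$
and Lemma \ref{unique} applies with $N=2$. By the magic formula \cite{MS,MTTV,SU2}, the Saneblidze--Umble diagonal sends a face $G$ to a signed sum of the pairs $F_1\le F_2$ of total dimension $\dim G$. It is therefore equal to $\Delta_2$.
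\end{proof}

\begin{eg}\label{pentagon}
Let $P=K_4$ be the pentagon. Let $a,b,c$ be the consecutive edges of its long side, and let $u$ be the common vertex of $a$ and $b$. The space $W_3$ is an interval made of two copies of $[0,\infty]$. Let $x$ be the coefficient of $a\otimes u\otimes c$ in $\omega_T(P)$, viewed as a function on $W_3$. By the magic formula, $x=\pm1$ at the end corresponding to $(\Delta_2\otimes1)\Delta_2$, and $x=0$ at the other end.

The only face chain of length $3$ and excess $1$ in a face of $P$ is $(a,b,c)$ in $P$. Since $\omega_T$ is closed, the coefficient of $a\otimes b\otimes c$ is $\pm dx$. Multiplying forms, we find
$$w\big(a^N,\ u^{N-1}\times b,\ c^N;\ P^N\big)=\pm\int_0^1x^{N-1}dx=\pm\frac1N .$$
The polytope $P^N$ is a face of $K_{3N+1}$. Note also that $(a\times a,b\times b,c\times c)$ has excess $0$ in $P\times P$. So, contrary to a remark in \cite{AP}, a product of short polytopes need not be short.
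\end{eg}

\section{Another example: minimal models of Hopf operads}

The operad $C_*(K)$ is the minimal model of the associative operad, and the theorem of Markl and Shnider says that a Hopf structure need not pass to the minimal model. After enlarging DG-coalgebras to $\dR$, it always does.

Let $k$ be a field of characteristic zero. By a {\em reduced Hopf operad} we mean an operad $\P$, symmetric or not, in nonnegatively graded counital DG-coalgebras, with $\P(0)=0$ and $\P(1)=k$. Its underlying DG-operad has a minimal model $\M\to\P$ \cite{MSS}. This is a quasi-isomorphism from a quasi-free operad with generators of arity at least $2$ and decomposable differential.

\begin{theo}\label{hopf}
The minimal model $\M$ of a reduced Hopf operad $\P$ is an operad in $\dR$. The $A_\infty$-coalgebra $\M(n)$ is obtained by homotopy transfer from a DG-coalgebra quasi-isomorphic to $\P(n)$.
\end{theo}

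\begin{proof}
Form the Boardman--Vogt resolution $W\P\to\P$ in DG-coalgebras, using the chains of the interval with the Alexander--Whitney coproduct. It is a quasi-isomorphism of Hopf operads, and the underlying DG-operad of $W\P$ is the cobar-bar resolution of $\P$ \cite[Section 8.5]{BM}. In particular it is quasi-free and cofibrant.

Lift $\M\to\P$ to a quasi-isomorphism $\M\to W\P$. Both operads are cofibrant, so this induces a quasi-isomorphism on indecomposables. The indecomposables of $\M$ have zero differential. They therefore embed into those of $W\P$ with an acyclic complement $Y\oplus dY$, which in the symmetric case can be chosen equivariantly. Lifting $Y$ to $W\P$ gives a map of DG-operads
$$\M\sqcup\Free(Y\oplus dY)\longrightarrow W\P .$$
It is bijective on indecomposables, and both sides are free on generators of arity at least $2$. So it is an isomorphism.

Let $\kappa$ be the operadic derivation that vanishes on $\M$ and $Y$ and sends $dy$ to $y$. Then $\kappa^2=0$, and $H$ multiplies a tree monomial by the number of its vertices labelled by $Y\oplus dY$. Thus $W\P(n)$ is a Hodge coalgebra with $\chi=(x-1)\cdots(x-n+1)$ and $W\P(n)_0=\M(n)$. The compositions of $W\P$ are coalgebra maps, and they commute with $\kappa$ because $\kappa$ is a derivation. So $W\P$ is an operad in Hodge coalgebras, and Theorem \ref{transfer} applies.
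\end{proof}

\section{Frobenius and integrated $A_\infty$-coalgebras}

We now prove the negative half of the Main Theorem. Until Subsection \ref{end}, $k$ is a perfect field of characteristic $p$.

\subsection{The pentagon}
For a polytope $X$, let $L_n(X)$ be the complex of {\em local} maps $f\colon C_*(X)\to C_*(X)^{\otimes n}$, meaning that $f(F)\in C_*(F)^{\otimes n}$ for every face $F$. These complexes form a DG-operad, and $L_n(X\times X')=L_n(X)\otimes L_n(X')$ compatibly with compositions. A {\em diagonal} on $X$ is a cycle $\Delta\in L_2(X)$ of degree zero that is nonzero on each vertex. Its {\em associator} is $\as(\Delta)=(\Delta\otimes1)\Delta-(1\otimes\Delta)\Delta$.

\begin{lem}\label{nostrict}
The pentagon $P$ has no diagonal with zero associator.
\end{lem}

\begin{proof}
Suppose $\Delta$ is one. The maps $(\varepsilon\otimes1)\Delta$ and $(1\otimes\varepsilon)\Delta$ are local of degree zero, so they multiply each face by a scalar. They are chain maps, so all these scalars coincide. After rescaling, $\varepsilon$ is a counit and $\Delta(v)=v\otimes v$ for all vertices.

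For a face $F$, the part of $\Delta(F)$ whose first factor has degree zero is $s_F\otimes F$, for a $0$-chain $s_F$ in $F$ with $\varepsilon(s_F)=1$. Coassociativity gives $\Delta(s_F)=s_F\otimes s_F$, so $s_F$ is a vertex of $F$. Likewise, the part whose last factor has degree zero is $F\otimes t_F$ for a vertex $t_F$ of $F$.

Let $\Theta=(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$, and compare the components of $\Theta(\partial P)=\partial\Theta(P)$ in $C_0\otimes C_1\otimes C_0$. On the left we have $\sum_e\pm s_e\otimes e\otimes t_e$, summed over all edges. On the right, only the terms of $\Theta(P)$ whose first or last factor has degree zero contribute. These are the terms of $s_P\otimes\Delta(P)$ and of $\Delta(P)\otimes t_P$, so the right side lies in $s_P\otimes C_1\otimes C_0+C_0\otimes C_1\otimes t_P$. Hence every edge $e$ has $s_e=s_P$ or $t_e=t_P$. But two vertices meet at most four edges.
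\end{proof}

\subsection{Extracting $p$-th roots}
Let $L$ be a finite-dimensional complex, and let $\tau$ be the cyclic permutation of $L^{\otimes p}$. A {\em norm} is an element of the image of $1+\tau+\dots+\tau^{p-1}$. Choose a homogeneous basis $\{e\}$ of $L$. The monomials $e^{\otimes p}$ are fixed by $\tau$, since the Koszul sign $(-1)^{(p-1)|e|}$ equals $1$ in $k$. The remaining monomials span a free $k[\ZZ/p]$-module, in which every invariant is a norm. In particular, $L^{\otimes p}$ is free in each degree not divisible by $p$.

It follows that for an invariant $y$ of degree $pj$ there is a unique $\varphi(y)\in L_j$ with
$$y\equiv\varphi(y)^{\otimes p}\quad\text{modulo norms}.$$
The coefficient of $e$ in $\varphi(y)$ is the $p$-th root of the coefficient of $e^{\otimes p}$ in $y$. The map $\varphi$ is additive and kills norms.

\begin{lem}\label{root}
Let $y$ be an invariant of degree $pj$.
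\begin{enumerate}
\item If $y$ is a cycle, then so is $\varphi(y)$.
\item If $y=dz$ with $z$ invariant, then $\varphi(y)=0$.
\item If $p=2$, $y=dz$ and $z+\tau z=dw$ with $w$ invariant, then $\varphi(y)=d\varphi(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\lambda$ be a linear functional on $L_{j-1}$. The functional $(\lambda d)^{\otimes p}$ is a coboundary, so it kills $y$. It is invariant, so it kills norms. Hence $\lambda(d\varphi(y))^p=0$ for every $\lambda$.

(2) The degree of $z$ is not divisible by $p$. So $z$ is a norm, and so is $dz$.

(3) Write $w=x\otimes x+(1+\tau)r$ with $x=\varphi(w)$. Then $dw=(1+\tau)(dx\otimes x+dr)$. So $z+dx\otimes x+dr$ is an invariant of odd degree, and hence a norm. Its differential $y+dx\otimes dx$ is then a norm too.
\end{proof}

Apply this to $L_n(X^p)=L_n(X)^{\otimes p}$. The composition of an invariant with a norm, in either order, is a norm. So $\varphi$ preserves compositions of invariants of degree zero. Together with part (1), this shows that for a $\tau$-invariant diagonal $\Delta$ on $X^p$,
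\begin{equation}\label{phias}
\varphi(\Delta)\text{ is a diagonal on }X,\qquad \as(\varphi(\Delta))=\varphi(\as(\Delta)).
\end{equation}

\begin{theo}\label{strict}
Let $P$ be the pentagon. There is no $\tau$-invariant diagonal on $P^p$ whose associator is the boundary of a $\tau$-invariant element of $L_3(P^p)$.
\end{theo}

\begin{proof}
By \eqref{phias} and Lemma \ref{root}(2), its root would be a diagonal on $P$ with zero associator. This contradicts Lemma \ref{nostrict}.
\end{proof}

\subsection{Symmetries acting by $\infty$-morphisms}
In a general enhancement, face inclusions and permutations act only by $\infty$-morphisms. We now extend Theorem \ref{strict} to this situation. Recall that an $A_\infty$-coalgebra structure on $V$ is a square-zero derivation of degree $-1$ of the completed tensor algebra on the desuspension of $V$. An $\infty$-morphism is a continuous map of these augmented DG-algebras.

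For odd $p$, put $Z=P^p$ and $\Gamma=\langle\tau\rangle$. For $p=2$, put $Y=P\times P$ and $Z=Y\times Y$, and let $\Gamma=\langle\tau,\sigma\rangle$. Here $\tau$ exchanges the two copies of $Y$, and $\sigma=s\times s$, where $s$ exchanges the two factors of $Y$. In both cases let $\mathsf D$ be the category whose objects are the faces of $Z$, and whose morphisms $F\to F'$ are the elements $g\in\Gamma$ with $gF\subset F'$.

\begin{theo}\label{weak}
The functor $F\mapsto C_*(F)$ on $\mathsf D$ has no lift to $A_\infty$-coalgebras and $\infty$-morphisms for which $\Delta_2$ is nonzero on each vertex.
\end{theo}

\begin{proof}
Suppose a lift exists. Let $A(F)$ be the tensor algebra on the desuspension of $C_*(F)$, taken modulo words of length at least $4$. Its generators are the faces of $F$.

\smallskip
{\em Step 1: making the face inclusions strict.} Let $j_{F,F'}\colon A(F)\to A(F')$ be the map assigned to an inclusion $F\subset F'$. Let $\theta_F$ be the algebra endomorphism of $A(F)$ that sends each generator $G$ to $j_{G,F}(G)$. Its linear part is the identity, so it is invertible. By functoriality, $\theta_Z^{-1}j_{F,Z}\theta_F$ is the standard inclusion. After conjugating the lift by the $\theta_F$, the differential $b$ of $A(Z)$ preserves every subalgebra $A(F)$. Moreover $\Gamma$ acts on $(A(Z),b)$ by automorphisms $\rho(g)$ that take $A(F)$ to $A(gF)$.

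Write $\rho(g)=u_g\circ g$, where $g$ acts linearly. Then $u_g$ preserves every $A(F)$ and has identity linear part. So the components $\Delta_n$ of $b$ and $u_g^{(n)}$ of $u_g$ belong to $L_n(Z)$, and have degrees $n-2$ and $n-1$ respectively. The component $\Delta_2$ is a diagonal, and $\as(\Delta_2)=\pm d\Delta_3$.

\smallskip
{\em Step 2: linearizing $\tau$.} Let $n\in\{2,3\}$, and suppose that $u_g^{(m)}=0$ for $2\le m<n$ and all $g\in\langle\tau\rangle$. Then $g\mapsto u_g^{(n)}$ is a $1$-cocycle of $\langle\tau\rangle$ with values in $L_n(Z)_{n-1}$. If $p$ does not divide $n-1$, this module is free, so $u_g^{(n)}=gc-c$ for some $c\in L_n(Z)_{n-1}$. Conjugating $b$ and $\rho$ by the automorphism with components $\operatorname{Id}$ and $c$ kills these $u_g^{(n)}$. This preserves locality, and for degree reasons it does not change $\Delta_2$ on vertices.

For odd $p$ we can do this for $n=2$ and then for $n=3$. Afterwards $\rho(\tau)=\tau$, so $\Delta_2$ and $\Delta_3$ are invariant. This contradicts Theorem \ref{strict}.

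\smallskip
{\em Step 3: the case $p=2$.} Step 2 lets us assume $u_\tau^{(2)}=0$. Put $w=u_\tau^{(3)}$ and $c_n=u_\sigma^{(n)}$. Taking components of lengths $2$ and $3$, we obtain the following relations:
\begin{align*}
\rho(\tau)^2&=1: & &\tau w=w;\\
\rho(\tau)b&=b\rho(\tau): & &\tau\Delta_2=\Delta_2,\quad \Delta_3+\tau\Delta_3=dw;\\
\rho(\sigma)b&=b\rho(\sigma): & &\Delta_2+\sigma\Delta_2=dc_2;\\
\rho(\sigma)\rho(\tau)&=\rho(\tau)\rho(\sigma): & &\tau c_2=c_2,\quad w+\sigma w=c_3+\tau c_3.
\end{align*}
Take roots with respect to $\tau$, using $L_n(Z)=L_n(Y)^{\otimes2}$. By \eqref{phias} and Lemma \ref{root}(3), the first two lines show that $\varphi(\Delta_2)$ is a diagonal on $Y$ with associator $d\varphi(w)$. Since $\sigma$ acts as $s\otimes s$, we have $\varphi(\sigma y)=s\varphi(y)$. As $c_2$ is $\tau$-invariant, the third line and Lemma \ref{root}(2) show that $\varphi(\Delta_2)$ is $s$-invariant. By the last relation $w+\sigma w$ is a norm, so $\varphi(w)$ is $s$-invariant too. This contradicts Theorem \ref{strict} for $Y=P^2$.
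\end{proof}

\subsection{Consequences}\label{end}

\begin{proof}[Proof of the Main Theorem]
If $k$ is a $\QQ$-algebra, use Theorems \ref{monoidal}, \ref{integration} and \ref{assoc}.

Otherwise some prime $p$ is not invertible in $k$, so $k$ maps to an algebraically closed field $k'$ of characteristic $p$. Suppose that an enhancement $\C$ carries the associahedra, with operad $(X_n)$. To the face of $P=K_4$ labelled by a tree $T$, assign the object $X_T=\bigotimes_{v\in T}X_{|v|}$, where $|v|$ is the number of inputs of the vertex $v$. The compositions make this a functor from the face poset of $P$ to $\C$ that lifts cellular chains.

Write $Z=P^N$, with $N=p$ or $N=4$. To the face $(T_1,\dots,T_N)$ of $Z$ assign $X_{T_1}\otimes\dots\otimes X_{T_N}$. The symmetry of $\C$ extends this to a functor $\mathsf D\to\C$ that lifts cellular chains. A vertex of $Z$ is sent to $X_2^{\otimes3N}$. This object has a composition morphism to $X_{3N+1}$ that is an isomorphism on $H_0$. An $\infty$-morphism preserves $\Delta_2$ up to homotopy, so the coproduct of the vertex is the usual one. Passing to $A_\infty$-coalgebras and extending scalars to $k'$, we contradict Theorem \ref{weak}.
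\end{proof}

\begin{rem}
If the morphisms of $\C$ act by strict maps of $A_\infty$-coalgebras, the symmetry of $\C$ is not needed. It is enough that $\C$ and its functor to complexes are monoidal, and that the compositions $\circ_i$ of $C_*(K)$ lift to morphisms. Indeed, the chains of each face are then the image of a morphism, so all operations are local. Grafting $p$ copies of $X_4$ onto the inputs of $X_p$ in all possible orders gives morphisms $X_p\otimes X_4^{\otimes p}\to X_{4p}$. On chains these are split injections that differ by permutations of the last $p$ factors. So the permutations preserve the operations on each face $\{v\}\times P^p$ of $K_{4p}$, and Theorem \ref{strict} applies.
\end{rem}

Finally we return to the setting of \cite{AP}. An integrated $A_\infty$-coalgebra over $\FF_2$ is given by a homogeneous $t$-linear involution
$$I=\operatorname{Id}+t\Delta^1+t^2\Delta^2+\dots$$
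of the completed tensor algebra with a variable $t$ of degree $1$ adjoined. The coefficient of $t^2$ in $I^2=\operatorname{Id}$ says that the derivation $\Delta^1$ squares to zero, so it is an $A_\infty$-structure. As morphisms we take the linear maps that intertwine the involutions. The point $\mathrm{pt}$ has $I(x)=x/(1-tx)$.

\begin{cor}\label{AP}
\leavevmode
\begin{enumerate}
\item Integrated $A_\infty$-coalgebras over $\FF_2$ have no symmetric monoidal structure for which the forgetful functor to complexes is symmetric monoidal and $\mathrm{pt}\otimes\mathrm{pt}\simeq\mathrm{pt}$.

\item Declare some face chains in the faces of $K_4\times K_4\subset K_7$ admissible, invariantly under the exchange of the factors. Suppose that all chains of length one, and the chain $(v,v)$ in each vertex $v$, are admissible, and that admissible chains of length at least two have positive excess. Then the Poincar\'e--Hilbert endomorphism
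$$G\longmapsto\sum_{(F_1,\dots,F_n)\text{ admissible in }G}t^{\,\mathrm{excess}}\,F_1\cdots F_n$$
is not an involution modulo $2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By the results on polygons in \cite{AP}, the pentagon is an integrated $A_\infty$-coalgebra in which the faces are subobjects and the vertices are copies of $\mathrm{pt}$. Its tensor square would have a local $A_\infty$-structure that is invariant under the exchange of factors, with $\Delta_2$ nonzero on vertices. This contradicts Theorem \ref{strict}.

(2) If it were an involution, its coefficient of $t$ would be such a structure.
\end{proof}

So a rule for discarding face chains in associahedra must use more than the directed polytope. It could use, for instance, a realization together with a generic vector, as the diagonals of \cite{LA} do. Theorem \ref{support} gives the intrinsic alternative, in which the chains of excess $1$ receive rational weights. Formula \eqref{trees} computes these weights, and it remains open to describe them for associahedra directly in terms of trees.

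\end{document}
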